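\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Construction of Subexponential-Size Optical Priority Queues
without Multiplexers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An optical priority queue must deliver its highest-priority packet on request
and drop its lowest-priority packet on overflow, although its only memory
consists of fibers with fixed delays. Tang, Wang, Nguyen, Ye and Lu showed that
one $(M+2)\times(M+2)$ crossbar switch and $M$ fiber delay lines suffice for a
buffer of size $2^{\Theta(\sqrt M)}$. We give a short, self-contained proof of
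this theorem by a direct construction. Packets are classified by their distance
from the nearer end of the queue, one counter per class deals out return times
cyclically, and each packet realizes its delay through the binary expansion of
that delay. The construction has no multiplexers and needs no overflow analysis.
It is also smaller: $(5\ell^2+19\ell)/2$ delay lines give every buffer size up
to $2^{\ell+2}-4$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{O}{ptical} packet switches have no random-access memory in which
to hold a packet that must wait. The usual substitute is to circulate the packet
through fiber delay lines (FDLs) under the control of a bufferless crossbar
switch. A packet inside an FDL is out of reach until it emerges, so it takes care
to make such a system behave exactly like an electronic queue.

This paper concerns \emph{priority queues}, which include first in first out
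(FIFO) and last in first out queues as special cases. We use the standard
feedback system: an $(M+2)\times(M+2)$ switch has one input for arrivals, one
output for departures and one output for losses, and $M$ FDLs lead from its other
outputs back to its inputs. A routing policy has to meet two conditions.
\begin{itemize}
\item \emph{Delay} condition: a packet is at the switch when it is due to depart
or to be dropped.
\item \emph{Collision-free} condition: no two packets enter the same FDL in the
same time slot.
\end{itemize}
Sarwate and Anantharam~\cite{sa} bounded the buffer size by $2^M+1$ and achieved
$\Theta(M^2)$. After several polynomial improvements~\cite{chiu2,datta}, Tang
\emph{et al.}~\cite{tang16,tang19} reached $2^{\Theta(\sqrt M)}$. They replace the
FDLs by groups of FIFO multiplexers. Their proof shows that the multiplexers have
enough inputs, stay evenly loaded and never overflow, and then invokes a separate
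construction of multiplexers from switches and FDLs.

We prove the same theorem with FDLs alone. From~\cite{tang19} we keep the idea of
sorting packets into classes of doubling size at both ends of the queue. The
simplification comes from two changes.
\begin{itemize}
\item Packets of a class do not wait in a FIFO buffer. A counter tells each of
them when to return to the switch, within a range of delays that is always safe.
The delay condition thus holds by design, and there is no inner buffer that could
overflow.
\item All classes share one pool of FDLs whose delays are powers of two. The
collision-free condition reduces to the fact that $N$ consecutive integers contain
at most $\lceil N/m\rceil$ members of a residue class modulo $m$.
\end{itemize}
The proof uses no outside result. For every buffer size in the cost bound
of~\cite[Theorem~3]{tang19}, our system has fewer FDLs and a smaller switch. In
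terms of $M$, the buffer grows from $2^{\sqrt{2M/9}+O(1)}$ to
$2^{\sqrt{2M/5}+O(1)}$.

Sec.~\ref{sec:prelim} fixes the model. Sec.~\ref{sec:construction} gives the
construction and its cost, and Sec.~\ref{sec:proof} proves it correct.
Sec.~\ref{sec:related} describes earlier work and what we take from it, and
Sec.~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Assumptions and Basic Network Elements}

The model is that of~\cite{tang19}. Time is divided into slots $t=1,2,\ldots$, and
a link carries at most one packet per slot. We write $\langle a,b\rangle$ for
$\{a,a+1,\ldots,b\}$.

\begin{definition}[\textbf{Switch and FDL}]
In each slot, a crossbar switch connects its inputs to its outputs by any
permutation chosen by the controller, without delay. A packet that enters an FDL
of delay $d$ in slot $t$ leaves it in slot $t+d$.
\end{definition}

\subsection{Priority Queues}

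In each slot at most one packet arrives, and a departure may be requested. Packets
have distinct priorities, known on arrival. Arrivals, priorities and requests are
otherwise arbitrary.

\begin{definition}[\textbf{Priority queue}]
\label{def:pq}
The \emph{ideal queue} with buffer $B$ starts from $Q_0=\emptyset$. In slot $t$,
the arriving packet, if any, is added to $Q_{t-1}$. If there is a request and the
resulting set is nonempty, its highest-priority packet departs. If there is no
request and the set has $B+1$ packets, its lowest-priority packet is lost. The
remaining packets form $Q_t$. A packet that departs or is lost is said to be
\emph{released}.

A system of switches and FDLs is an \emph{optical priority queue with buffer $B$}
if, starting empty, it sends the same packets as the ideal queue to its departure
and loss links in every slot, and retains all others.
\end{definition}

This restates properties (P1)--(P5) of~\cite{tang19}. If $p$ has the $r$-th
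highest priority in $Q_t$, we call $r$ its \emph{rank} and
\[
h_p(t)=\min\{r,\;B+1-r\}
\]
its \emph{depth}. Thus $1\le h_p(t)\le\lceil B/2\rceil$. Ranks and depths always
refer to the ideal queue, which the controller tracks from the arrivals and
requests seen so far.

\section{Construction of Optical Priority Queues}
\label{sec:construction}

\subsection{Motivation}

A packet of depth $h$ can safely be out of reach for $h$ slots. Only $O(2^j)$
packets have depth of order $2^j$, and each of them has about $2^j$ safe return
times to choose from. If these times are dealt out cyclically, only a constant
number of such packets return in any one slot. The same cyclic order also spreads
the packets over the shorter FDLs that they use on the way.

\subsection{Description of the Construction}

\subsubsection{Structure}
Let $\ell\ge1$ and $1\le B\le2^{\ell+2}-4$. For each $i\in\langle0,\ell-1\rangle$,
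connect
\[
m_i=5(\ell-i)+7
\]
FDLs of delay $2^i$ to the switch. Every depth lies in
$\langle1,2^{\ell+1}-2\rangle$, which we partition into the sets
\[
\Psi_j=\langle2^{j+1}-1,\;2^{j+2}-2\rangle,\qquad j\in\langle0,\ell-1\rangle .
\]
Table~\ref{tab:param} lists the parameters for $\ell=4$.

\begin{table}[t]
\centering
\caption{Parameters for $\ell=4$: 78 FDLs and buffer up to 60.}
\label{tab:param}
\begin{tabular}{cccc}
\toprule
$j$ & $\Psi_j$ & trip durations & FDLs of delay $2^j$\\
\midrule
0 & $\langle1,2\rangle$ & $\{1\}$ & 27\\
1 & $\langle3,6\rangle$ & $\langle2,3\rangle$ & 22\\
2 & $\langle7,14\rangle$ & $\langle4,7\rangle$ & 17\\
3 & $\langle15,30\rangle$ & $\langle8,15\rangle$ & 12\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Routing Policy}
A packet spends its stay on a succession of \emph{trips} through the FDLs. It is
\emph{free} in the slot in which it arrives and in each slot in which it finishes
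a trip. A packet that is free in slot $t$ and is released by the ideal queue in
that slot goes to the departure or loss link, as appropriate. Every other free
packet $p$ starts a trip in slot $t$, as follows.
\begin{itemize}
\item \emph{Level.} The level of the trip is the index $j$ with
$h_p(t)\in\Psi_j$.
\item \emph{Ticket.} The trips of level $j$ are numbered $0,1,2,\ldots$ in order
of starting slot, with ties broken arbitrarily. Let $n$ be the number, or ticket,
of this trip.
\item \emph{Duration.} The trip lasts $x$ slots, where $x$ is the unique integer
with
\begin{equation}
\label{eq:duration}
2^j\le x<2^{j+1},\qquad t+x\equiv n\pmod{2^j}.
\end{equation}
\item \emph{Route.} Write $x$ as a sum of distinct powers of two. The packet
passes through one FDL of each of these delays, shortest first.
\end{itemize}
Packets that need the same delay in the same slot are given different FDLs of that
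delay. Lemma~\ref{lem:load} will show that there are always enough.

For example, three trips of level $2$ that start in slot $10$ with tickets $5,6,7$
have durations $1+2+4$, $4$ and $1+4$. They end in slots $17$, $14$ and $15$.

\begin{theorem}
\label{thm:main}
For every $\ell\ge1$ and $1\le B\le2^{\ell+2}-4$, this system is an optical
priority queue with buffer $B$.
\end{theorem}

We prove Theorem~\ref{thm:main} in Sec.~\ref{sec:proof}.

\subsection{Construction Cost}

The number of FDLs is
\[
M_\ell=\sum_{i=0}^{\ell-1}m_i=\tfrac12(5\ell^2+19\ell),
\]
and the switch has size $M_\ell+2$. The following corollary contains Theorems~3
and~4 of~\cite{tang19}.

\begin{corollary}
\label{cor:cost}
(a) For $k\ge2$, an optical priority queue with buffer $3\cdot2^{k-1}-2$ can be
built from $\frac12(5k^2+9k-14)$ FDLs and one switch of size
$\frac12(5k^2+9k-10)$.

(b) For every $M\ge12$, one $(M+2)\times(M+2)$ switch and $M$ FDLs suffice for an
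optical priority queue with buffer $2^{\sqrt{2M/5}+O(1)}=2^{\Theta(\sqrt M)}$.
\end{corollary}

\begin{proof}
For (a), take $\ell=k-1$ and note that $3\cdot2^{k-1}-2\le2^{k+1}-4$. For (b), take
the largest $\ell$ with $M_\ell\le M$ and $B=2^{\ell+2}-4$, leaving any spare FDLs
unused. Then $\frac52\ell^2\le M<M_{\ell+1}<\frac52(\ell+3)^2$, so
$\ell=\sqrt{2M/5}+O(1)$.
\end{proof}

\begin{remark}
For the buffer in (a), the construction of~\cite{tang19} has $\frac92(k^2-k)+18$
FDLs, which is $2k^2-9k+25>0$ more than ours, and a switch of size
$\frac12(9k^2+39k)+8$. For buffer $46$, the number of FDLs drops from $108$ to
$78$ and the switch size from $218$ to $80$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Suppose for now that there are unlimited FDLs of each delay. We first show that
every packet is at the switch on time. We then show that no slot calls for more
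than $m_i$ FDLs of delay $2^i$.

\subsection{Depth Changing}

\begin{lemma}
\label{lem:depth}
While a packet stays in the ideal queue, its depth changes by at most one per
slot. A packet $p\in Q_t$ is not released before slot $t+h_p(t)$.
\end{lemma}

\begin{proof}
In one slot at most one packet joins and at most one leaves, so a rank, and hence
a depth, changes by at most one. If $p$ is released in slot $u>t$, its rank in
$Q_{u-1}$ is $1$ or $B$. So $h_p(u-1)=1$, and $h_p(t)\le1+(u-1-t)=u-t$.
\end{proof}

A trip of level $j$ started by $p$ in slot $t$ has duration
$x\le2^{j+1}-1\le h_p(t)$. By Lemma~\ref{lem:depth},
\begin{equation}
\label{eq:safe}
p\in Q_u\quad\text{for all }u\in\langle t,\;t+x-1\rangle .
\end{equation}
In words, the ideal queue never releases a packet in the middle of a trip. Since
each packet's trips follow one another without gaps from its arrival, a packet is
free in the slot of its release. This is the delay condition.

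\subsection{Collision-Free}

\begin{lemma}
\label{lem:ticket}
Fix a slot $s$ and $0\le i\le j<\ell$. Suppose that $N$ trips of level $j$ start in
$\langle s-2^i+1,s\rangle$. Then the number of trips of level $j$ that enter an FDL
of delay $2^i$ in slot $s$ is at most $\lceil N/2^{i+1}\rceil$ if $i<j$, and at
most $\lceil N/2^j\rceil$ if $i=j$.
\end{lemma}

\begin{proof}
Take a trip that enters such an FDL in slot $s$, with starting slot $t$, duration
$x$ and ticket $n$. Its earlier delays are distinct powers of two below $2^i$, so
$0\le s-t<2^i$ and it is one of the $N$ trips. Its later delays are multiples of
$2^{i+1}$, so $t+x\equiv s+2^i\pmod{2^{i+1}}$. By~\eqref{eq:duration},
\[
n\equiv s+2^i\pmod{2^{\min\{i+1,\,j\}}}.
\]
The tickets of the $N$ trips are consecutive integers, and the bounds follow.
\end{proof}

\begin{lemma}
\label{lem:eight}
In any slot, at most $8$ trips of level $j$ enter FDLs of delay $2^j$, and at most
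$8$ trips of level $j$ end.
\end{lemma}

\begin{proof}
Consider the $N$ trips of level $j$ that start in $\langle s-2^j+1,s\rangle$. Each
lasts at least $2^j$ slots and so ends after slot $s$. They therefore belong to $N$
different packets, all in $Q_s$ by~\eqref{eq:safe}. By Lemma~\ref{lem:depth}, the
depths of these packets in $Q_s$ are within $2^j$ of the interval $\Psi_j$. This
allows at most $|\Psi_j|+2\cdot2^j=4\cdot2^j$ values, and at most two packets have
any given depth. So $N\le8\cdot2^j$, and Lemma~\ref{lem:ticket} gives the first
claim. The second follows because the last FDL of every trip of level $j$ has delay
$2^j$.
\end{proof}

\begin{lemma}
\label{lem:load}
In any slot $s$, at most $m_i$ packets enter FDLs of delay $2^i$.
\end{lemma}

\begin{proof}
A packet that stays in the queue after a trip of level $k$ has depth at most
$(2^{k+2}-2)+2^{k+1}<2^{k+3}-1$ by Lemma~\ref{lem:depth}, so its next trip has
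level at most $k+1$. Hence a trip of level above $i$ is started either by the
arriving packet or by a packet finishing a trip of level at least $i$. By
Lemma~\ref{lem:eight}, at most $8(\ell-i)+1$ trips of level above $i$ start in each
slot.

For $j>i$, let $N_j$ be the number of trips of level $j$ that start in
$\langle s-2^i+1,s\rangle$. Then $\sum_{j>i}N_j\le2^i\bigl(8(\ell-i)+1\bigr)$.
Trips of level below $i$ never use delay $2^i$. By Lemma~\ref{lem:eight} for level
$i$ and Lemma~\ref{lem:ticket} for the higher levels, the number of packets in
question is at most
\begin{align*}
8+\sum_{j=i+1}^{\ell-1}\left\lceil\frac{N_j}{2^{i+1}}\right\rceil
&\le8+(\ell-1-i)+\frac{8(\ell-i)+1}{2}\\
&=m_i+\tfrac12 .
\end{align*}
Being an integer, it is at most $m_i$.
\end{proof}

\subsection{Completing the Proof}

By Lemma~\ref{lem:load}, the policy needs only the $m_i$ FDLs of delay $2^i$ that
the construction provides. At most one packet is released per slot, so the packets
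at the switch always go to distinct outputs, which a crossbar can realize. By the
delay condition, each packet leaves in the same slot and on the same link as in the
ideal queue, and until then it is on a trip. The system thus satisfies
Definition~\ref{def:pq}.\hfill$\square$

\section{Related Work}
\label{sec:related}

\begin{itemize}
\item \emph{Polynomial-size priority queues:} The problem and the first
construction, which sorts the packets at the switch, are due to Sarwate and
Anantharam~\cite{sa}. Chiu \emph{et al.} simplified its proof~\cite{chiu1} and
reached buffer $\Theta(M^3)$~\cite{chiu2}. Datta~\cite{datta} obtained
$\Theta(M^c)$ for each fixed positive integer $c$.

\item \emph{Subexponential-size priority queues:} The closest work is that of Tang
\emph{et al.}~\cite{tang16,tang19}. The doubling classes, the slow drift of ranks
(Lemma~\ref{lem:depth}), the counting of packets by their range of ranks (used in
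Lemma~\ref{lem:eight}) and the observation that packets move only to neighboring
classes (used in Lemma~\ref{lem:load}) come from there. We replace their switching
system rather than reanalyze it. The conference version~\cite{tang16} has a shorter
analysis and larger constants than~\cite{tang19}, but it too needs an overflow
argument and an outside construction of multiplexers. Cheng
\emph{et al.}~\cite{cheng22} generalized the design, using multiplexers with delay
one, and improved the exponent to about $\sqrt{4M/15}$.\footnote{This description
of~\cite{cheng22} is from memory. No proof here depends on it.} They also route by
rank among the packets that remain buffered, as we do.

\item \emph{Multiplexers and self-routing:} Realizing a known delay through its
binary expansion is the standard self-routing rule for optical multiplexers and
linear compressors~\cite{chang04,chou06,cheng10}. It is also classical that packets
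with consecutive addresses pass through a butterfly or reverse banyan network
without conflict~\cite{kim,leighton}. Lemma~\ref{lem:ticket} is a version of this
fact in time. Tang \emph{et al.} use a round-robin rule to balance the three
multiplexers of a group. Our contribution is to apply a round-robin rule to the
return times themselves, as in~\eqref{eq:duration}, over a shared pool of FDLs.
This is what makes the multiplexers unnecessary.
\end{itemize}

\section{Conclusion}
\label{sec:conclusion}

One counter per level and binary self-routing give an optical priority queue with
buffer $2^{\Theta(\sqrt M)}$, and four short lemmas verify it. The construction
improves the constant in the exponent but does not close the gap to the upper bound
$2^M+1$. Its cost is quadratic in $\ell$ because each of the $\ell$ levels may use
all the shorter delays. An exponential buffer by this method would require the
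levels to share that work.

\end{document}
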